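# Properness of the K-energy via a sharp inequality for Donaldson's functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shi and Yao proved that the K-energy is proper under three conditions involving Tian's α-invariant. We show that their positivity condition on the twisted canonical class can be deleted in every dimension, also from K. Zhang's later δ-invariant version. We also lower the main constant from n/(n+1) to 1/2, which is optimal. Both results follow from a sharp upper bound for Donaldson's functional of a nef class, proved with the complex (n−1)-Hessian equation.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of dimension $n\ge2$, and let $L=[\omega]$ be a Kähler class. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\mathrm{Ric}\,\omega\in c_1:=c_1(X)$. Put

$$\mu=\frac{c_1\cdot L^{n-1}}{L^n},\qquad s=\max\{t: c_1-tL\text{ is nef}\},\qquad s^+=\min\{t: tL-c_1\text{ is nef}\},$$

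$$\Lambda=n\mu-(n-1)s .$$

Then $s\le\mu\le\Lambda$.

Let $I,J$ be Aubin's functionals and $\alpha=\alpha(L)$ Tian's invariant. Let $\delta=\delta(L)$ be the supremum of the numbers $d$ for which the entropy satisfies $\mathrm{Ent}\ge d(I-J)-C$. One has $\delta\ge\frac{n+1}{n}\alpha>0$. For ample $\mathbb R$-line bundles, $\delta$ is the Fujita–Odaka invariant [Z2].

The K-energy $M$ is *coercive* if $M\ge\kappa I-C$ for some $\kappa>0$. It is then proper, and $L$ contains a constant scalar curvature Kähler (cscK) metric by Chen–Cheng [CC].

### Previous results

In this notation, each of the following conditions is known to imply coercivity.

* **(K1)** Li–Shi–Yao [LSY, Theorem 1.1]: $\alpha>\frac n{n+1}\max\{\Lambda,s^+\}$. Their conditions (2) and (3) say that $\epsilon>s^+$ and $\epsilon>\Lambda$.
* **(K2)** K. Zhang [Z1, Z2]: $\delta>\max\{\Lambda,s^+\}$.
* **(K3)** Dervan, in the refined form at the end of [D2, §2]: $\alpha>\max\{\frac n{n+1}\mu,\ n(\mu-s)\}$.
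* **(K4)** $\delta+\Gamma>0$, where $\Gamma$ is the supremum of the $g$ with $M-\mathrm{Ent}\ge g(I-J)-C$; see [SD1, Z1, SD2].

To use (K4) one must estimate $\Gamma$. The numerical criterion for the J-equation, due to G. Chen [Ch], Datar–Pingali [DP] and Song [So], does this when the twisting class is Kähler. That again requires $\delta>s^+$. On surfaces, Hattori [H] treats pseudoeffective twists algebraically, and an analytic result for the twist $K_X$ is announced in [SD2, §2].

### New results

**Theorem 1.** *The K-energy is coercive in $L$ if either*

$$\text{(a)}\quad \delta>\Lambda,\qquad\text{or}\qquad \text{(b)}\quad \alpha>\max\Big\{\frac n{n+1}\,\mu,\ \frac12\,\Lambda\Big\}.$$

*More generally, it is coercive if*

$$\max\{\delta,(1+r)\alpha\}>s+n(\mu-s)r\qquad\text{for all } r\in[1/n,1].\tag{1}$$

*If a compact group $G\subset\mathrm{Aut}(X)$ preserves $\omega$, the same holds on $G$-invariant potentials, with $\alpha$ and $\delta$ defined using those potentials.*

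The theorem compares with the earlier criteria as follows.

* Part (a) removes $s^+$ from (K1) and (K2) in all dimensions.
* Part (b) contains (K1), since $\mu\le\Lambda$. It also contains (K3), which gives $\Lambda=\mu+(n-1)(\mu-s)<\frac{n+1}n\alpha+\frac{n-1}n\alpha=2\alpha$.
* The constant $\frac12$ is optimal in every dimension (§5).
* Part (b) applies to polarized surfaces with $\delta+\Gamma<0$ for which all of (K1)–(K4) fail (§6.2).

Proposition 6 combines Theorem 1 with bounds coming from the J-equation, and contains (K4). The criterion remains a sufficient condition only. Here is one application.

**Corollary 2.** *Let $Y$ be a K3 surface or a complex 2-torus containing no compact curves. On the blow-up of $Y$ at $k\le4$ distinct points, every Kähler class contains a cscK metric.*

The main analytic result concerns Donaldson's functional $\mathcal J_\eta$, recalled in §2. Write $\bar\eta=[\eta]\cdot L^{n-1}/L^n$.

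**Theorem 3.** *Let $\eta$ be a smooth closed real $(1,1)$-form whose class is nef. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, on all Kähler potentials,*

$$\mathcal J_\eta\le n\bar\eta\,\min\{J,\ I-J\}+\varepsilon I+C_\varepsilon .$$

The bound by $J$ is elementary and underlies [D2]. The bound by $I-J$ is the new point.

Several earlier ideas enter the proof. Solving an auxiliary equation to reduce an integral inequality to a pointwise one follows Popovici [P] and, for Hessian equations, Xiao [X]. The path in §4 is a smoothing of an envelope, as in Berman [Be] and Guedj–Lu–Zeriahi [GLZ].

## 2. Functionals

Let $V=L^n$ and $\omega_\varphi=\omega+dd^c\varphi$. Let $\mathcal H=\{\varphi\in C^\infty(X):\omega_\varphi>0\}$ and $m_\varphi=V^{-1}\omega_\varphi^n$. Set

$$\mathcal E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int\varphi\,\omega_\varphi^j\wedge\omega^{n-j},\qquad \mathrm{Ent}(\varphi)=\int\log\frac{m_\varphi}{m_0}\,m_\varphi,$$

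$$I(\varphi)=\int\varphi\,(m_0-m_\varphi),\qquad J(\varphi)=\int\varphi\,m_0-\mathcal E(\varphi).$$

For a closed real $(1,1)$-form $\theta$, set

$$\mathcal J_\theta(\varphi)=\frac1V\sum_{j=0}^{n-1}\int\varphi\,\theta\wedge\omega_\varphi^j\wedge\omega^{n-1-j}-n\bar\theta\,\mathcal E(\varphi).\tag{2}$$

This is linear in $\theta$ and unchanged when a constant is added to $\varphi$. Its variation is

$$\frac d{dt}\mathcal J_\theta(\varphi_t)=\frac nV\int\dot\varphi_t\,\big(\theta\wedge\omega_{\varphi_t}^{n-1}-\bar\theta\,\omega_{\varphi_t}^n\big).\tag{3}$$

Since $\mathcal J_{dd^cf}=\int f(m_\varphi-m_0)$ is bounded, $\mathcal J_\theta$ depends only on $[\theta]$ up to a bounded term.

We use the following standard facts [T].

* $\mathcal J_\omega=I-J$, and $0\le\frac1nJ\le I-J\le nJ$.
* $M=\mathrm{Ent}-\mathcal J_{\mathrm{Ric}\,\omega}$ (the Chen–Tian formula).
* $\mathrm{Ent}\ge aI-C_a$ for every $a<\alpha$.
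* $\int\varphi\,m_0\ge\sup\varphi-C$ on $\mathcal H$.

Write $F_1\preceq F_2$ if for every $\varepsilon>0$ there is $C_\varepsilon$ with $F_1\le F_2+\varepsilon I+C_\varepsilon$ on $\mathcal H$.

## 3. The (n−1)-Hessian equation

Fix a Kähler form $\eta$. Call a real $(1,1)$-form $\xi$ *admissible* if $\xi^j\wedge\eta^{n-j}>0$ for $1\le j\le n-1$. Positive forms are admissible. By Gårding's theory [G], an admissible form has at least $n-1$ positive eigenvalues, and

$$\xi_1\wedge\dots\wedge\xi_{n-1}\wedge\eta>0\quad\text{for admissible }\xi_1,\dots,\xi_{n-1}.\tag{4}$$

We use the following existence theorem of Dinew–Kołodziej [DK2] and Székelyhidi [Sz, Proposition 21].

**Theorem H.** *If $\Omega$ is a smooth positive volume form with $\int\Omega=\int\eta\wedge\omega^{n-1}$, there is a smooth function $u$ with $\omega_u$ admissible and $\eta\wedge\omega_u^{n-1}=\Omega$.*

The solution $\omega_u$ need not be Kähler. The next lemma allows for this.

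**Lemma 4.** *At a point, let $\chi$ be positive and $\xi$ admissible, and put $q=\dfrac{\eta\wedge\xi^{n-1}}{\eta\wedge\chi^{n-1}}>0$. Then*

$$n\,\xi\wedge\chi^{n-1}\ \ge\ q^{-1}\xi^n+(n-1)\,q^{1/(n-1)}\chi^n .$$

*Proof.* Choose a basis in which $\chi$ is the identity and $\xi$ is diagonal, with entries $\lambda_1\le\dots\le\lambda_n$. By Sylvester's law of inertia, $\lambda_2>0$. Put $\Pi=\prod_j\lambda_j$ and $q_i=\prod_{j\ne i}\lambda_j$. Then $q=\sum w_iq_i$, where $w_i=\eta_{i\bar i}/\sum_j\eta_{j\bar j}>0$.

We must prove $g(q)\le\sum\lambda_j$, where

$$g(x)=\Pi/x+(n-1)x^{1/(n-1)}\qquad(x>0).$$

Note that $x^2g'(x)=x^{n/(n-1)}-\Pi$. If $\lambda_j>0$ for all $j\ne i$, the arithmetic–geometric mean inequality gives

$$g(q_i)=\lambda_i+(n-1)q_i^{1/(n-1)}\le\sum_j\lambda_j.\tag{5}$$

Suppose $\lambda_1>0$. Then $q_n\le q\le q_1$. The function $g$ first decreases and then increases, so $g(q)\le\max\{g(q_n),g(q_1)\}$, and (5) applies.

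Suppose $\lambda_1\le0$. Then $q_i\le0$ for $i\ge2$, so $0<q\le q_1$. Also $\Pi\le0$, so $g$ is increasing. Hence $g(q)\le g(q_1)$, and (5) applies with $i=1$. ∎

The next lemma is a case of the integrability theorem of [DK1]. We include a proof.

**Lemma 5.** *Let $n\ge3$. There is $C=C(X,\omega,\eta)$ such that $\int|u|^{5/2}m_0\le C$ whenever $u$ is smooth, $\omega_u$ is admissible and $\sup u=0$.*

*Proof.* Since $\omega_u\wedge\eta^{n-1}>0$, Green's formula gives $\int|u|\,\eta^n\le C$.

Let $h>0$ be smooth with $\int h^{5/3}\eta^n\le1$, and put $f=h^{n/(n-1)}$. Then $f$ has norm at most one in $L^{5(n-1)/(3n)}$, and this exponent exceeds $1$. By Yau's theorem there is a Kähler form $\eta_v=\eta+dd^cv$ with

$$\eta_v^n=c(1+f)\eta^n,\qquad\sup v=0 .$$

Here $C^{-1}\le c\le1$. Kołodziej's $L^\infty$ estimate for densities in $L^p$, $p>1$ [K], gives $\|v\|_\infty\le C$.

Put $b_j=\int(-u)\,\eta_v^j\wedge\eta^{n-j}$. For $0\le j\le n-2$, let $T_j=\eta_v^j\wedge\eta^{n-1-j}$. By (4), $\omega_u\wedge T_j>0$. Integration by parts gives

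$$b_{j+1}-b_j=\int(-v)(\omega_u-\omega)\wedge T_j\le\|v\|_\infty\int\omega_u\wedge T_j\le C,$$

because the last integral is cohomological. Thus $b_{n-1}\le C$.

By the arithmetic–geometric mean inequality, $\eta_v^{n-1}\wedge\eta\ge(cf)^{(n-1)/n}\eta^n\ge C^{-1}h\,\eta^n$. Hence $\int|u|h\,\eta^n\le C$. Duality between $L^{5/3}$ and $L^{5/2}$ finishes the proof. ∎

## 4. Proof of Theorem 3

### Reductions

We may assume $n\ge3$. Indeed, if $n=2$, equip $X\times\mathbb P^1$ with a product Kähler form and pull back $\eta$ and $\varphi$. By (3) and the definitions, this leaves $I$, $J$, $\mathcal J_\eta$ and the product $n\bar\eta$ unchanged.

We may also assume that $\eta$ is a Kähler form. For $t>0$ the class $[\eta]+tL$ is Kähler, and $\mathcal J_\eta\le\mathcal J_{\eta+t\omega}$. Replacing $\bar\eta$ by $\bar\eta+t$ changes the asserted bound by at most $ntI$.

Finally, rescale $\eta$ so that $\bar\eta=1$. Fix $\varphi\in\mathcal H$ with $\sup\varphi=0$. Below, $C$ depends only on $(X,\omega,\eta)$.

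The sum in (2) is nonpositive, so

$$\mathcal J_\eta(\varphi)\le-n\mathcal E(\varphi)\le nJ(\varphi)+C.$$

It remains to bound from below the functional $F:=n(I-J)-\mathcal J_\eta=\mathcal J_{n\omega-\eta}$.

### Step 1: a path from φ to 0

By the Aubin–Yau theorem, for each smooth positive volume form $\Omega$ the equation $m_\psi=e^\psi\Omega$ has a unique solution $\psi\in\mathcal H$. It depends smoothly on $\Omega$ by the implicit function theorem. For $\tau\in\mathbb R$, define $\psi=\psi_\tau$ by

$$m_\psi=A+B,\qquad A=e^{\psi}m_0,\qquad B=e^{\psi-\varphi-\tau}m_\varphi.\tag{6}$$

As $\tau\to+\infty$, we have $\psi_\tau\to0$ smoothly. The function $\psi_\tau-\tau$ solves the equation with $\Omega=e^\tau m_0+e^{-\varphi}m_\varphi$, so it tends smoothly to $\varphi$ as $\tau\to-\infty$.

Evaluating (6) at a maximum of $\psi$, and then at a maximum of $\psi-\varphi$, gives

$$\psi\le\min\{0,\varphi+\tau\}.\tag{7}$$

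Write $\chi=\omega_\psi$ and $\rho=1-\partial_\tau\psi$. Differentiating (6) gives

$$\frac nV\,dd^c\rho\wedge\chi^{n-1}=\rho B-(1-\rho)A.\tag{8}$$

The maximum principle yields $0<\rho<1$.

Put $Q=(n\omega-\eta-(n-1)\chi)\wedge\chi^{n-1}$. Since $\int Q=0$, formula (3) gives

$$-\frac d{d\tau}F(\psi_\tau)=\frac nV\int\rho\,Q.\tag{9}$$

### Step 2: a probability density in τ

Let $a(\tau)=\int A$ and $p=a'$. Integrating (8) over $X$ shows that

$$p(\tau)=\int(1-\rho)A=\int\rho B>0 .$$

Consequently

$$\int\rho(1-\rho)\,m_\psi\le2p(\tau).\tag{10}$$

By (7),

$$a(\tau)\le e^\tau,\qquad 1-a(\tau)=\int B\le\int\min\{1,e^{-\varphi-\tau}\}\,m_\varphi.$$

Hence $\int_{\mathbb R}p\,d\tau=1$, and

$$\int_{\mathbb R}|\tau|\,p\,d\tau=\int_{-\infty}^0a\,d\tau+\int_0^\infty(1-a)\,d\tau\le2+\int(-\varphi)\,m_\varphi\le I(\varphi)+C.\tag{11}$$

### Step 3: the estimate at fixed τ

Put $z=V^{-1}\int\rho\,\eta\wedge\chi^{n-1}$. Then $0<z<1$, because $\bar\eta=1$. By Theorem H there is $u$ with $\omega_u$ admissible and

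$$\eta\wedge\omega_u^{n-1}=\frac\rho z\,\eta\wedge\chi^{n-1},\qquad\sup u=0 .$$

Apply Lemma 4 with $\xi=\omega_u$ and $q=\rho/z$, and multiply by $\rho$. Since $z<1$ and $\rho^{n/(n-1)}\ge\rho^2$, we get

$$n\rho\,\omega_u\wedge\chi^{n-1}\ge z\,\omega_u^n+(n-1)\rho^2\chi^n .$$

The form $\omega_u^n$ may change sign, but Stokes' theorem still gives $z\int\omega_u^n=zV=\int\rho\,\eta\wedge\chi^{n-1}$. Integrating over $X$, we obtain

$$\frac1V\int\rho\,Q\ \ge\ -(n-1)\int\rho(1-\rho)\,m_\psi-\frac nV\int\rho\,dd^cu\wedge\chi^{n-1}.$$

By (8) and $u\le0$,

$$\frac nV\int\rho\,dd^cu\wedge\chi^{n-1}=\int u\,\big(\rho B-(1-\rho)A\big)\le\int|u|\,(1-\rho)A .$$

The measure $(1-\rho)A$ has mass $p(\tau)$, and it is at most $m_0$ by (7). For $R\ge0$ we have $(|u|-R)_+\le(1+|u|)^{5/2}(1+R)^{-3/2}$. So Lemma 5 gives

$$\int|u|(1-\rho)A\le R\,p(\tau)+\int(|u|-R)_+\,m_0\le R\,p(\tau)+C(1+R)^{-3/2}.$$

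Take $R=\varepsilon|\tau|$ with $0<\varepsilon\le1$, and use (10). The result is

$$\frac1V\int\rho\,Q\ \ge\ -2(n-1)p(\tau)-\varepsilon|\tau|\,p(\tau)-C(1+\varepsilon|\tau|)^{-3/2}.\tag{12}$$

The function $u$ no longer appears, so its dependence on $\tau$ is irrelevant.

### Step 4: integration in τ

We have $F(\psi_\tau)\to F(\varphi)$ as $\tau\to-\infty$, and $F(\psi_\tau)\to0$ as $\tau\to+\infty$. Integrating (9), and using (11) and (12), gives

$$F(\varphi)\ge-n\varepsilon I(\varphi)-C/\varepsilon .$$

Thus $\mathcal J_\eta\preceq n(I-J)$, and Theorem 3 is proved. ∎

## 5. Proof of Theorem 1, and optimality

We prove a slightly more general statement.

**Proposition 6.** *Let $\beta$ be a real $(1,1)$-class and $b\ge0$ a number with $-bJ\preceq\mathcal J_\beta$. Define $\mu_\beta$ and $s_\beta$ like $\mu$ and $s$, with $c_1+\beta$ in place of $c_1$. Then $M$ is coercive if*

$$\max\{\delta,(1+r)\alpha\}>s_\beta+n(\mu_\beta-s_\beta)\min\{r,1\}+br\qquad\text{for all }r\in[1/n,n].\tag{13}$$

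*Proof.* Put $D=I-J$. The class $N=c_1+\beta-s_\beta L$ is nef, and $\bar N=\mu_\beta-s_\beta$. Up to a bounded term,

$$M=\mathrm{Ent}-s_\beta D-\mathcal J_N+\mathcal J_\beta .$$

Theorem 3 and the two entropy bounds give

$$M\succeq\max\{\delta D,\ \alpha(D+J)\}-s_\beta D-n(\mu_\beta-s_\beta)\min\{J,D\}-bJ .$$

At each potential, $J=rD$ for some $r\in[1/n,n]$. By (13) and compactness, there is a fixed $\kappa>0$ such that the right side is at least $\kappa D\ge\kappa I/(n+1)$. Now take $\varepsilon<\kappa/(n+1)$ in the definition of $\succeq$. ∎

*Proof of Theorem 1.* Take $\beta=0$ and $b=0$. The right side of (13) is then constant for $r\ge1$, and the left side is nondecreasing. So (13) reduces to (1).

The right side of (1) is affine in $r$. It equals $\mu$ at $r=1/n$ and $\Lambda\ge\mu$ at $r=1$. Hence (a) implies (1). Condition (b) says that the affine function $(1+r)\alpha$ exceeds the right side at both endpoints, so (b) also implies (1).

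For $G$-invariant potentials only the entropy bounds change. An infinite threshold is replaced by a sufficiently large number. ∎

Taking $\beta=tL-c_1$ with $-\Gamma<t<\delta$, and $b=0$, recovers (K4). Taking $\beta=-c_1$ and $b<\frac{n+1}n\alpha$ recovers the reduction used by Zheng [Zh]. More generally, $\beta$ can be any Kähler class for which the J-equation is solvable in $L$, with $b=0$.

**Optimality.** Let $X=\mathbb P^1\times Y$, where $(Y,H)$ is a polarized abelian variety of dimension $n-1$. Let $h$ be the pull-back of $c_1(\mathcal O(1))$, and let $L=h+tH$ with $t>0$ small and rational. Then $c_1=2h$, $s=0$, $\mu=2/n$ and $\Lambda=2$.

The α-invariant of a product is the minimum of those of the factors [KP, Proposition 8.11], so $\alpha=1$. Therefore

$$\alpha>\tfrac n{n+1}\mu,\qquad\alpha=\tfrac12\Lambda .$$

However, $M$ is constant on the $PGL_2$-orbit of the product cscK metric, on which $I$ is unbounded. So $M$ is not proper, and $\frac12$ cannot be replaced by a smaller constant in (b).

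The coefficient in Theorem 3 is also optimal. Here $n\bar h=1$, and $\mathcal J_h=J=I-J$ on potentials pulled back from $\mathbb P^1$.

## 6. Applications

### 6.1. Proof of Corollary 2

Let $Y$ be a compact Kähler surface with $c_1(Y)=0$, and let $\gamma$ be a Kähler class with $\gamma^2=1$. Assume that

$(*)$ the Seshadri constant of $\gamma$ equals $1$ at every point.

Let $\pi:X\to Y$ be the blow-up of $k\ge1$ distinct points, with exceptional curves $E_i$, and put $E=\sum E_i$. Let $L=\pi^*\gamma-\sum t_iE_i$ be a Kähler class. Then $c_1=-E$ and $\mu=-\sum t_i/L^2<0$.

**Lemma 7.** *One has $\alpha(L)\ge1$. Consequently $M$ is coercive if the class $N=(2-2\mu)L-E$ is Kähler.*

*Proof.* Let $T$ be a closed positive current in $\gamma$, with Lelong number $\nu$ at some point. On the blow-up of that point, with exceptional curve $E'$, the class $\gamma-\nu E'$ is pseudoeffective. By $(*)$, the class $\gamma-E'$ is nef. Their product is $1-\nu$, so $\nu\le1$.

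Let $\phi$ be any $\omega$-plurisubharmonic function on $X$. Then $\omega_\phi+\sum t_i[E_i]=\pi^*T$ for such a current $T$. If $T=dd^cw$ locally, then $\phi\ge w\circ\pi-O(1)$.

Fix $0<a<1$ and coordinates centred at any point of $Y$. The Lelong number of $aT$ there is less than one. The proof of Skoda's integrability theorem [Dem, Lemma 5.6] gives, near $0$ and for some $\epsilon\in(0,1)$,

$$e^{-aw(x)}\le C\int|x-y|^{-4+\epsilon}\,d\sigma(y).$$

Here $\sigma$ is the trace measure of $T$ on a small ball.

A smooth volume form on $X$ is bounded by $C|x|^{-2}dV(x)$ in these coordinates. By scaling,

$$\int_{\mathbb C^2}|x|^{-2}|x-y|^{-4+\epsilon}\,dV(x)=C|y|^{-2+\epsilon}.$$

The right side is $\sigma$-integrable, because $\sigma(B(0,r))\le Cr^2$. So $e^{-a\phi}$ is integrable on $X$. By [DeK], $\alpha$ is the infimum of the integrability exponents of such functions $\phi$. Hence $\alpha\ge1$.

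Finally, $N$ is Kähler exactly when $s>2\mu-2$, that is, when $\Lambda<2$. Since $\mu<0$, Theorem 1(b) then applies. ∎

Now suppose that $Y$ has no curves. On a compact Kähler surface, a class is Kähler if it has positive square, pairs positively with some Kähler class, and is positive on every curve [DPa]. The only curves on a blow-up of $Y$ at distinct points are the exceptional ones.

It follows that $(*)$ holds for every Kähler class $\gamma$ with $\gamma^2=1$. It also follows that every Kähler class on $X$ has, up to scale, the form above, with $0<t_i<1$. For $1\le k\le4$ we compute

$$N\cdot E_i=(2-2\mu)t_i+1>0,\qquad N\cdot L=(2-\mu)L^2>0,$$

$$N^2=4(1-\mu)L^2-k=4-k+4\sum t_i(1-t_i)>0 .$$

Thus $N$ is Kähler, and Lemma 7 and [CC] give a cscK metric. The case $k=0$ is Yau's theorem. ∎

### 6.2. A projective example where (K1)–(K4) all fail

Let $Y'$ be an abelian surface whose Néron–Severi group is generated by an ample class $h$ with $h^2=4$. Let $f:Y\to Y'$ be an isogeny of degree four, and put $\gamma=f^*h/4$.

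Steffens [St] proved that on a surface of Picard number one, an ample generator with square $d^2$, $d\in\mathbb N$, has Seshadri constant $d$ at a very general point. This applies to both $Y'$ and $Y$, and by translation it holds at every point. So $(*)$ holds.

Pulling back from the blow-up of $Y'$ at the origin shows that $\gamma-\frac12\sum_{i=1}^4E_i$ is nef on the blow-up of $\ker f$. Let $X$ be the blow-up of three of these four points. By push-forward, $\pi^*\gamma-\frac12E$ is nef on $X$. Hence $\pi^*\gamma-xE$ is ample for $0<x<\frac12$.

Take $L=\pi^*\gamma-tE$, with $t>0$ small and rational. Then $\mu=-3t/(1-3t^2)$, and $N$ is a positive multiple of $\pi^*\gamma-xE$ with

$$x=t+\frac1{2-2\mu}=\frac12-\frac t2+O(t^2)<\frac12 .$$

So Theorem 1(b) applies, by Lemma 7.

We now show that $\delta+\Gamma<0$. The valuative formula for $\delta$ [BJ, Z2], together with $\mathrm{vol}(P)\ge P^2$ for $P$ in the positive cone, gives

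$$\delta^{-1}\ge\frac1{L^2}\int_0^\infty\mathrm{vol}(L-xE_1)\,dx\ge\int_0^1(1-x^2)\,dx-o(1)\qquad(t\to0).$$

Thus $\delta\le\frac32+o(1)$. On the other hand, $s<0$ and $|s|L-E$ is nef. Its square $s^2L^2-6t|s|-3$ is therefore nonnegative, so $|s|\ge\sqrt3$. Hence $\Lambda\ge\sqrt3-o(1)$, and $\delta<\Lambda$ for small $t$.

Next, $\Gamma\le-\Lambda$ by the obstruction of Lejmi–Székelyhidi [LS]. Indeed, consider the deformation to the normal cone of a curve $C$, with small parameter $x$. By the slope formula [BHJ], the asymptotic slope of $\mathcal J_\theta$ along an associated ray is

$$V^{-1}\Big(x^2(2\bar\theta L-\theta)\cdot C-\tfrac23x^3\,\bar\theta\,C^2\Big).$$

Compare $\theta=-c_1$ with $\theta=L$ and let $x\to0$. This gives $\Gamma\le-2\mu+(c_1\cdot C)/(L\cdot C)$. Taking the infimum over $C$ gives $\Gamma\le-2\mu+s=-\Lambda$.

So $\delta+\Gamma<0$, and (K1), (K2) and (K4) fail. Condition (K3) fails too, since $\alpha<\delta<\Lambda<2(\mu-s)$. The purpose of this example is to separate the criteria; existence for sufficiently small $t$ also follows from gluing [AP].

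### 6.3. Explicit classes on blow-ups in any dimension

Let $Y$ be a projective $n$-fold with $K_Y$ ample. Let $\pi:X\to Y$ be the blow-up of a smooth subvariety $Z$ of codimension $q\ge2$, with exceptional divisor $E$. Put $e=\max\{x:\pi^*K_Y-xE\text{ is nef}\}$.

**Corollary 8.** *The class $L=\pi^*K_Y-tE$ contains a cscK metric whenever*

$$0<t\le\frac{e-(n-1)(q-1)}n .$$

*Proof.* The class $L$ is ample because $0<t<e$. Since $K_X=L+(t+q-1)E$, we have $-\mu\ge1$. Therefore

$$(n-1)c_1-n\mu L=n(-\mu-1)L+\pi^*K_Y-\big(nt+(n-1)(q-1)\big)E$$

is nef. This says that $\Lambda\le0$, so Theorem 1(a) applies. ∎

For instance, if $Y\subset\mathbb P^{n+1}$ has large degree $d$ and $Z$ is a smooth linear section, then $e\ge d-n-2$.

A line in a fibre of $E\to Z$ shows that $s^+\ge(q-1)/t$. Meanwhile $\delta\le(n+1)(L^n)^{-1/n}$ stays bounded as $t\to0$ [BJ]. So the earlier hypothesis $\delta>s^+$ fails for small $t$, and Theorem 1(a) is strictly stronger than (K2) in every dimension.
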